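\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\Op}{\operatorname{OP}^T_\hbar}
\newcommand{\Hus}{\widetilde W_\hbar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[The Joint Mean-Field and Semiclassical Limit]{A Short Proof of the Joint Mean-Field\\ and Semiclassical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with smaller constants, of the estimate of Golse and Paul [Arch. Rational Mech. Anal. \textbf{223} (2017), 57--94] comparing the $N$-body Schr\"odinger equation with the Vlasov equation when the force is bounded and Lipschitz continuous. Trotter's formula reduces the quantum dynamics to free flights and kicks, which act on position and momentum exactly as in classical mechanics. The estimate then follows from the triangle inequality in $L^2$ and one variance computation. The same argument gives their estimates for the classical limits of the Hartree equation and of the $N$-body problem.
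\end{abstract}

\maketitle

\section{Introduction}

Let $N$ identical quantum particles move in $\bR^d$ and interact through an even, real potential $V$ with coupling constant $1/N$. Their density operator at time $t$ is
\begin{equation}\label{NBody}
R_{\hbar,N}(t)=e^{-it\cH_{\hbar,N}/\hbar}R^{in}_{\hbar,N}e^{it\cH_{\hbar,N}/\hbar}\,,
\end{equation}
where
$$
\cH_{\hbar,N}=-\tfrac12\hbar^2\Delta+U_N\,,\qquad U_N(y_1,\ldots,y_N)=\frac1{2N}\sum_{j,k=1}^NV(y_j-y_k)\,.
$$
For large $N$ and small $\hbar$, the state of one particle should be close to a solution of the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+\xi\cdot\nabla_xf-(\nabla V\star\rho_f)\cdot\nabla_\xi f=0\,,\qquad\rho_f(t,x)=\int f(t,x,\xi)\,d\xi\,.
\end{equation}
This limit is the diagonal of the following diagram, in which $N\to\infty$ from left to right and $\hbar\to0$ from top to bottom.
$$
\begin{array}{ccc}
\text{Schr\"odinger}&\longrightarrow&\text{Hartree}\\[1mm]
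\downarrow&\searrow&\downarrow\\[1mm]
\text{Liouville}&\longrightarrow&\text{Vlasov}
\end{array}
$$

The diagonal was first studied along particular sequences $\hbar(N)$, in \cite{NS,Spohn} and later in \cite{Graffi}. The right vertical arrow was obtained by compactness in \cite{LP}. Building on \cite{Dob,GMP}, Golse and Paul \cite{GP} introduced a transport cost $E_\hbar$ between a classical density and a density operator. They used it to estimate the diagonal and both vertical arrows, with no relation imposed between $N$ and $\hbar$. Their theory is presented in the lecture notes \cite{G1,G2}.

For the diagonal, the proof in \cite{GP} starts from an evolution equation for permutation-symmetric, operator-valued couplings. It derives a BBGKY hierarchy for their marginals and differentiates the cost by means of commutator identities. Stability is estimated on the first equation of the hierarchy, and consistency on the last one.

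Our main result, Theorem \ref{T-NSV}, is the same estimate with smaller constants. The proof rests on two observations.

First, the $N$-body problem can be treated as a one-body problem in dimension $dN$. Its force has a Lipschitz constant independent of $N$. Moreover, $N$ independent Vlasov characteristics solve its Newton equation up to an error whose mean square, summed over all particles, is bounded independently of $N$. So no hierarchy and no symmetric couplings are needed, and marginals are taken only at the end.

Second, it is enough to consider free flights and kicks, for which the correspondence between classical and quantum mechanics is exact. At each such step, the errors in position and momentum are controlled by the triangle inequality, and Fatou's lemma carries the bounds over to the Trotter limit. We never differentiate a quantum expectation in time, so we need no regularity theory for the Schr\"odinger flow. The resulting comparison principle, Proposition \ref{P-Comp}, also gives the two vertical arrows (Theorems \ref{T-HV} and \ref{T-SL}).

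Several ingredients come from earlier work. The functional $E_\hbar$ and the idea of transporting a coupling by both dynamics are due to \cite{GP}. The comparison with independent characteristics, together with its variance bound, is the classical argument for propagation of chaos; see \cite{Sz,GMP}. Comparing position and momentum operators with a classical trajectory goes back at least to \cite{Hepp}.

The closest later results that we know are \cite[\S3]{GPobs} and \cite[Proposition 1.4]{CH}. Both follow one wave function along an exact trajectory of the same Hamiltonian, and differentiate the cost in time. Cotler and Hern\'andez \cite{CH} obtain in this way the exponent $1+L$ that appears in Theorem \ref{T-SL}. Neither paper treats the Vlasov limit. One could reach that limit from the left vertical arrow by adding the classical mean-field estimate and the triangle inequality for $E_\hbar$ proved in \cite{GPlow}; we need neither. Finally, Golse, Jin and Paul \cite{GJP} apply the estimate of \cite{GP} to the steps of splitting schemes, in order to bound numerical errors. Here the logic is reversed, and splitting is used to prove the estimate.

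The next section contains the definitions and statements. No result of the papers just discussed is used in the proofs, apart from the classical existence theory for \eqref{Vlasov}.

\section{Main Results}

Throughout, $V$ is even and real, and $\nabla V$ is bounded and Lipschitz continuous with constant $L$. This covers the three estimates of \cite{GP}. Indeed, their Theorem 2.5 assumes that $V$ is bounded, and then $|\nabla V|\le2\|V\|_{L^\infty}+L/2$ by Taylor's formula. The bound in their Theorem 2.6 is infinite when $\nabla V$ is unbounded, and their Theorem 2.7 assumes that $\nabla V$ is bounded.

\subsection{Comparing Classical and Quantum Densities}

We work in an arbitrary dimension $m$. Points of $\bR^{2m}$ are written $z=(x,\xi)$ or $w=(q,\eta)$. On $L^2(\bR^m_y)$ we set $p=-i\hbar\nabla_y$. A density operator is a nonnegative operator of trace $1$.

A nonnegative trace-class operator $Q$ has a position density $\rho[Q]$ and a momentum density $\hat\rho[Q]$, characterized by
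$$
\Tr(\phi(y)Q)=\int\phi\,\rho[Q]\,,\qquad\Tr(\phi(p)Q)=\int\phi\,\hat\rho[Q]
$$
for bounded $\phi$. For unbounded $\phi\ge0$, these formulas define the traces as elements of $[0,+\infty]$.

\begin{Def}[\cite{GP}]
Let $F$ be a probability density on $\bR^{2m}$ and $R$ a density operator on $L^2(\bR^m)$. The set $\cC(F,R)$ of couplings consists of the measurable maps $z\mapsto Q(z)\ge0$ such that $\Tr Q(z)=F(z)$ a.e. and $\int Q(z)\,dz=R$. One sets
$$
E_\hbar(F,R)^2=\inf_{Q\in\cC(F,R)}\int\Tr(c_\hbar(z)Q(z))\,dz\,,\qquad c_\hbar(z)=\tfrac12\big(|y-x|^2+|p-\xi|^2\big)\,.
$$
\end{Def}

For probability measures $\mu,\nu$ on $\bR^{2m}$, we denote by $\MKd(\mu,\nu)^2$ the infimum of $\int\frac12|z-w|^2\pi(dz\,dw)$ over the measures $\pi$ with marginals $\mu$ and $\nu$.\footnote{The factor $\frac12$ is the normalization used in the proof of \cite[Theorem 2.4]{GP}. With the cost $|z-w|^2$, one should replace $\MKd^2$ by $\frac12\MKd^2$ throughout.} Coherent states, Husimi transforms and T\"oplitz operators are given by
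$$
|w\rangle(y)=(\pi\hbar)^{-m/4}e^{-|y-q|^2/2\hbar}e^{i\eta\cdot(y-q)/\hbar}\,,
$$
$$
\Hus[Q](w)=\frac{\langle w|Q|w\rangle}{(2\pi\hbar)^m}\,,\qquad\Op((2\pi\hbar)^m\mu)=\int|w\rangle\langle w|\,\mu(dw)\,.
$$
When $m=dN$, we call $F$ or $R$ symmetric if it is invariant under permutations of the $N$ particles. The marginals $F^{\mathbf n}$ and $R^{\mathbf n}$ are obtained by integrating, or tracing, over the last $N-n$ particles.

\begin{Thm}\label{T-E}
Let $F$ and $R$ be as above.

\noindent(1) If $R=\Op((2\pi\hbar)^m\mu)$ for a probability measure $\mu$, then
$$
E_\hbar(F,R)^2\le\MKd(F,\mu)^2+\tfrac12m\hbar\,.
$$
(2) In all cases,
$$
\MKd(F,\Hus[R])^2\le E_\hbar(F,R)^2+\tfrac12m\hbar\,.
$$
(3) If $m=dN$ and $F,R$ are symmetric, then for $1\le n\le N$
$$
\frac1nE_\hbar(F^{\mathbf n},R^{\mathbf n})^2\le\frac1NE_\hbar(F,R)^2\,.
$$
\end{Thm}

Statements (1) and (2) are in \cite[Theorem 2.4]{GP}, and (3) is implicit in that paper. We prove all three in Section \ref{S-E}.

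\subsection{From the Hartree Equation to the Vlasov Equation}

Solutions are understood as in \cite{GP}. The solution $f(t)$ of \eqref{Vlasov} is the image of its initial datum $f^{in}$, a probability density on $\bR^{2d}$, under the flow of
\begin{equation}\label{Char}
\dot x=\xi\,,\qquad\dot\xi=-\nabla V\star\rho_f(t,x)\,;
\end{equation}
see \cite{Dob}. For bounded $V$, the solution of the Hartree equation
$$
i\hbar\partial_tR_\hbar=\big[-\tfrac12\hbar^2\Delta+V\star\rho[R_\hbar],R_\hbar\big]
$$
with a density operator $R_\hbar^{in}$ as initial datum is continuous in trace norm. It has the form $R_\hbar(t)=S(t)R_\hbar^{in}S(t)^*$, where $S(t)$ is the strongly continuous unitary propagator defined by Duhamel's formula for the potential $V\star\rho[R_\hbar(t)]$; see \cite{BDF}.

\begin{Thm}\label{T-HV}
Assume that $V$ is bounded. For all $t\ge0$,
\begin{align*}
E_\hbar(f(t),R_\hbar(t))^2&\le e^{(1+2L)t}E_\hbar(f^{in},R^{in}_\hbar)^2\,,\\
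\MKd(f(t),\Hus[R_\hbar(t)])^2&\le e^{(1+2L)t}E_\hbar(f^{in},R^{in}_\hbar)^2+\tfrac12d\hbar\,.
\end{align*}
If $R^{in}_\hbar=\Op((2\pi\hbar)^d\mu^{in})$, one may replace $E_\hbar(f^{in},R^{in}_\hbar)^2$ in these bounds by $\MKd(f^{in},\mu^{in})^2+\frac12d\hbar$.
\end{Thm}

This contains \cite[Theorem 2.5]{GP}, where the exponent is $\Lambda=1+\max(1,4L^2)\ge1+2L$.

\subsection{From the $N$-Body Schr\"odinger Equation to the Vlasov Equation}

\begin{Thm}\label{T-NSV}
Let $f$ solve \eqref{Vlasov}, and let $R_{\hbar,N}(t)$ be given by \eqref{NBody}, with $R^{in}_{\hbar,N}$ a symmetric density operator on $L^2(\bR^{dN})$. Set
$$
\gamma=2+L\,,\qquad e_N=\frac1NE_\hbar((f^{in})^{\otimes N},R^{in}_{\hbar,N})^2\,.
$$
For all $t\ge0$ and $1\le n\le N$,
\begin{align*}
\frac1nE_\hbar(f(t)^{\otimes n},R^{\mathbf n}_{\hbar,N}(t))^2&\le e_Ne^{\gamma t}+\frac{\|\nabla V\|_{L^\infty}^2}{2N}\,\frac{e^{\gamma t}-1}\gamma\,,\\
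\frac1n\MKd(f(t)^{\otimes n},\Hus[R^{\mathbf n}_{\hbar,N}(t)])^2&\le e_Ne^{\gamma t}+\frac{\|\nabla V\|_{L^\infty}^2}{2N}\,\frac{e^{\gamma t}-1}\gamma+\tfrac12d\hbar\,.
\end{align*}
If $R^{in}_{\hbar,N}=\Op((2\pi\hbar)^{dN}\mu^{in}_N)$, then $e_N\le\frac1N\MKd((f^{in})^{\otimes N},\mu^{in}_N)^2+\frac12d\hbar$.
\end{Thm}

In \cite[Theorem 2.6]{GP}, the same bounds appear with $\Gamma=2+\max(1,4L^2)$ in place of $\gamma$, and $4/(N-1)$ in place of $1/(2N)$. They follow from ours, since $\gamma\le\Gamma$ and $(e^{\gamma t}-1)/\gamma=\int_0^te^{\gamma s}ds$ increases with $\gamma$.

\subsection{From the $N$-Body Schr\"odinger Equation to the Liouville Equation}

Let $F^{in}_N$ be a symmetric probability density on $\bR^{2dN}$. Let $F_N(t)$ be its image under the flow of $\dot x=\xi$, $\dot\xi=-\nabla U_N(x)$, that is, the solution of the $N$-body Liouville equation.

\begin{Thm}\label{T-SL}
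Let $R_{\hbar,N}$ be as in Theorem \ref{T-NSV}, and set $e'_N=\frac1NE_\hbar(F^{in}_N,R^{in}_{\hbar,N})^2$. For all $t\ge0$ and $1\le n\le N$,
\begin{align*}
\frac1nE_\hbar(F^{\mathbf n}_N(t),R^{\mathbf n}_{\hbar,N}(t))^2&\le e'_Ne^{(1+L)t}\,,\\
\frac1n\MKd(F^{\mathbf n}_N(t),\Hus[R^{\mathbf n}_{\hbar,N}(t)])^2&\le e'_Ne^{(1+L)t}+\tfrac12d\hbar\,.
\end{align*}
If $R^{in}_{\hbar,N}=\Op((2\pi\hbar)^{dN}\mu^{in}_N)$, then $e'_N\le\frac1N\MKd(F^{in}_N,\mu^{in}_N)^2+\frac12d\hbar$.
\end{Thm}

This contains \cite[Theorem 2.7]{GP}, where the exponent is again $\Lambda$. (The second inequality stated there is to be read with the initial data on its right-hand side.)

\subsection{A Comparison Principle}

The three theorems follow from one statement in which there is no particle structure. Let $U(t,y)$ be a real potential and $G(t,x)$ a force field on $\bR^m$. Assume that $\nabla U$ and $G$ are bounded, continuous, and $L$-Lipschitz in the space variable.

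On the quantum side, let $S(t)$ be unitary operators given by the product formula
\begin{equation}\label{PF}
S(t)\psi=\lim_{\ell\to\infty}T_{\ell-1}\cdots T_0\,\psi\,,\qquad T_k=e^{i\tau\hbar\Delta/2}e^{-i\tau U(k\tau,\cdot)/\hbar}\,,\quad\tau=t/\ell\,,
\end{equation}
for all $\psi\in L^2(\bR^m)$. We shall check \eqref{PF} in each application. Given a density operator $R^{in}$, set $R(t)=S(t)R^{in}S(t)^*$.

On the classical side, let $Z(t,z)=(X(t,z),\Xi(t,z))$ solve
$$
\dot X=\Xi\,,\qquad\dot\Xi=G(t,X)\,,\qquad Z(0,z)=z\,.
$$
This flow preserves Lebesgue measure. Given a probability density $F^{in}$, let $F(t)$ be its image under $Z(t,\cdot)$. The mismatch between the two forces is measured by
\begin{equation}\label{Defect}
\eps(t)^2=\int|G(t,x)+\nabla U(t,x)|^2F(t,x,\xi)\,dx\,d\xi\,.
\end{equation}

For $Q\in\cC(F^{in},R^{in})$, the formula $Q_t(Z(t,z))=S(t)Q(z)S(t)^*$ defines a coupling $Q_t\in\cC(F(t),R(t))$. Its cost is $\frac12(a(t)^2+b(t)^2)$, where
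$$
a(t)^2=\int\Tr(|y-x|^2Q_t(z))\,dz\,,\qquad b(t)^2=\int\Tr(|p-\xi|^2Q_t(z))\,dz\,.
$$

\begin{Prop}\label{P-Comp}
Assume that $Q$ has finite cost, and let $(A,B)$ solve
\begin{equation}\label{AB}
\dot A=B\,,\qquad\dot B=LA+\eps\,,\qquad A(0)=a(0)\,,\quad B(0)=b(0)\,.
\end{equation}
Then $a(t)\le A(t)$ and $b(t)\le B(t)$ for all $t\ge0$.
\end{Prop}

In particular, $\cE=\frac12(A^2+B^2)$ satisfies
\begin{equation}\label{Energy}
E_\hbar(F(t),R(t))^2\le\cE(t)\,,\qquad\dot\cE=(1+L)AB+\eps B\,,
\end{equation}
and $\cE(0)$ is the cost of $Q$. To prove each of the three theorems, it remains to bound $\eps$ and to minimize over $Q$. If no coupling has finite cost, there is nothing to prove.

\subsection{Remarks}

The moment assumptions made in \cite{GP} on the classical initial data play no role here.

System \eqref{AB} gives more than \eqref{Energy} for large times. The function $D=B+\sqrt L\,A$ solves $\dot D=\sqrt L\,D+\eps$. Hence, for $L>0$, the growth in Theorems \ref{T-NSV} and \ref{T-SL} can be lowered to $e^{2\sqrt L\,t}$, at the price of a factor depending only on $L$.

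The Lipschitz bound on the force is essential to our argument. For singular interactions, see for instance \cite{Laf}.

\section{Proof of Theorem \ref{T-E}}\label{S-E}

Let $g(y)=(\pi\hbar)^{-m/2}e^{-|y|^2/\hbar}$. This is a centered probability density, and $\int|y|^2g(y)\,dy=\frac12m\hbar$.

\subsection{Proof of (1)}

The position and momentum densities of $|w\rangle\langle w|$ are $g(\cdot-q)$ and $g(\cdot-\eta)$. Therefore
$$
\Tr\big(c_\hbar(z)|w\rangle\langle w|\big)=\tfrac12|z-w|^2+\tfrac12m\hbar\,.
$$
Let $\pi$ have marginals $F$ and $\mu$, and disintegrate it as $\pi=F(z)\,dz\,\pi_z(dw)$. Then $Q(z)=F(z)\int|w\rangle\langle w|\,\pi_z(dw)$ belongs to $\cC(F,R)$, and its cost is $\int\frac12|z-w|^2d\pi+\frac12m\hbar$. Take the infimum over $\pi$.

\subsection{Proof of (2)}

For $Q\ge0$ of trace class, Plancherel's theorem shows that the marginals of $\Hus[Q]$ in $q$ and $\eta$ are $g\star\rho[Q]$ and $g\star\hat\rho[Q]$. Thus $\int\Hus[Q]=\Tr Q$, and
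$$
\int\tfrac12|z-w|^2\,\Hus[Q](w)\,dw=\Tr(c_\hbar(z)Q)+\tfrac12m\hbar\Tr Q\,.
$$
If now $Q\in\cC(F,R)$, the density $\pi(z,w)=\Hus[Q(z)](w)$ has marginals $F$ and $\Hus[R]$. By the last formula, its cost is that of $Q$ plus $\frac12m\hbar$. Take the infimum over $Q$.

\subsection{Proof of (3)}

The cost of $Q\in\cC(F,R)$ is $C_1+\cdots+C_N$, where
$$
C_j=\tfrac12\int\Tr\big((|y_j-x_j|^2+|p_j-\xi_j|^2)Q(z)\big)\,dz\,.
$$
Keep $n$ particles with the smallest values of $C_j$. Integrate $Q$ over the classical variables of the other particles, and take the partial trace over their quantum variables. Since $F$ and $R$ are symmetric, the result belongs to $\cC(F^{\mathbf n},R^{\mathbf n})$, whichever particles were kept. Its cost is the sum of the $n$ retained $C_j$, which is at most $\frac nN(C_1+\cdots+C_N)$. Take the infimum over $Q$. \qed

\section{Proof of Proposition \ref{P-Comp}}

\subsection{Step 1: a Wave Function for the Coupling}

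Let $\Psi(z,y,y')$ be the integral kernel of the Hilbert-Schmidt operator $Q(z)^{1/2}$, chosen jointly measurable. Then
$$
Q(z)=\int|\Psi(z,\cdot,y')\rangle\langle\Psi(z,\cdot,y')|\,dy'\,,\qquad\iint|\Psi(z,y,y')|^2dy\,dy'=F^{in}(z)\,.
$$
From now on, operators on $L^2(\bR^m)$ act on the variable $y$, while $z$ and $y'$ are parameters. We write $\|\cdot\|$ for the norm of $L^2(dz\,dy\,dy')$ and $\|\cdot\|_*$ for that of $L^2(F^{in}dz)$, for scalar and vector-valued functions alike. Changing variables by the flow gives
\begin{equation}\label{ab}
a(t)=\|(y-X(t))S(t)\Psi\|\,,\qquad b(t)=\|(p-\Xi(t))S(t)\Psi\|\,,
\end{equation}
and $\eps(t)=\|(G+\nabla U)(t,X(t))\|_*$. Also, for any function $\phi(z)$ and any unitary operator $T$ on $L^2(\bR^m)$,
\begin{equation}\label{Star}
\|\phi\,T\Psi\|=\|\phi\|_*\,.
\end{equation}

By dominated convergence, $G(t,X(t))$ and $\nabla U(t,X(t))$ are continuous in $t$ for the norm $\|\cdot\|_*$. In particular $\eps$ is continuous, and $A,B$ are of class $C^1$.

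\subsection{Step 2: One Kick and One Free Flight}

Fix $t>0$. Set $\tau=t/\ell$ and $t_k=k\tau$, and write $X_k,\Xi_k,U_k$ for the values of $X,\Xi,U$ at time $t_k$. Below, $o(\tau)$ refers to $\ell\to\infty$ and is uniform in $0\le k<\ell$. Since $G$ is bounded and $G(s,X(s))$ is uniformly continuous on $[0,t]$ for $\|\cdot\|_*$,
\begin{equation}\label{Euler}
\|X_{k+1}-X_k-\tau\Xi_{k+1}\|_*=o(\tau)\,,\qquad\|\Xi_{k+1}-\Xi_k-\tau G(t_k,X_k)\|_*=o(\tau)\,.
\end{equation}

Define $\Psi_0=\Psi$, and
$$
\Psi'_k=e^{-i\tau U_k/\hbar}\Psi_k\,,\qquad\Psi_{k+1}=e^{i\tau\hbar\Delta/2}\Psi'_k\,,
$$
$$
a_k=\|(y-X_k)\Psi_k\|\,,\qquad b_k=\|(p-\Xi_k)\Psi_k\|\,.
$$
The kick $e^{-i\tau U_k/\hbar}$ commutes with $y$, and the free flight $e^{i\tau\hbar\Delta/2}$ commutes with $p$. Leibniz's rule, applied in the position and in the Fourier variable respectively, gives
\begin{equation}\label{Exact}
p\,e^{-i\tau U_k/\hbar}=e^{-i\tau U_k/\hbar}\big(p-\tau\nabla U_k(y)\big)\,,\qquad y\,e^{i\tau\hbar\Delta/2}=e^{i\tau\hbar\Delta/2}(y+\tau p)\,.
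\end{equation}
These identities hold on the space $\{\psi\in L^2:\,y\psi,\,p\psi\in L^2\}$, and they show that both unitary operators preserve it. This space contains $\Psi(z,\cdot,y')$ for a.e. $(z,y')$, because $a_0$ and $b_0$ are finite.

By \eqref{Exact}, the triangle inequality and \eqref{Star},
\begin{align*}
b_{k+1}&=\|(p-\Xi_{k+1})\Psi'_k\|=\|(p-\Xi_{k+1}-\tau\nabla U_k(y))\Psi_k\|\\
&\le b_k+\tau\|(\nabla U_k(y)-\nabla U_k(X_k))\Psi_k\|+\|\Xi_{k+1}-\Xi_k+\tau\nabla U_k(X_k)\|_*\,,\\[1mm]
a_{k+1}&=\|(y+\tau p-X_{k+1})\Psi'_k\|\\
&\le\|(y-X_k)\Psi'_k\|+\tau\|(p-\Xi_{k+1})\Psi'_k\|+\|X_{k+1}-X_k-\tau\Xi_{k+1}\|_*\,.
\end{align*}
With the Lipschitz bound on $\nabla U_k$ and \eqref{Euler}, this becomes
\begin{equation}\label{Rec}
b_{k+1}\le b_k+\tau\big(La_k+\eps(t_k)\big)+o(\tau)\,,\qquad a_{k+1}\le a_k+\tau b_{k+1}+o(\tau)\,.
\end{equation}

\subsection{Step 3: Passing to the Limit}

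Since $(A,B)$ is a $C^1$ solution of \eqref{AB}, the values $A(t_k),B(t_k)$ satisfy \eqref{Rec} with equalities. Hence $\delta_k=\max(a_k-A(t_k),\,b_k-B(t_k),\,0)$ obeys
$$
\delta_0=0\,,\qquad\delta_{k+1}\le(1+\tau)(1+L\tau)\delta_k+o(\tau)\,,
$$
so that $\delta_\ell\le e^{(1+L)t}\,\ell\,o(\tau)\to0$.

By \eqref{PF} and dominated convergence in $(z,y')$, we have $\|\Psi_\ell-S(t)\Psi\|\to0$. The functions $X_\ell=X(t)$ and $\Xi_\ell=\Xi(t)$ do not depend on $\ell$. We apply Fatou's lemma to \eqref{ab} along a.e. convergent subsequences, after a Fourier transform in $y$ in the case of $b$, and obtain
$$
a(t)\le\liminf_{\ell\to\infty}a_\ell\le A(t)\,,\qquad b(t)\le\liminf_{\ell\to\infty}b_\ell\le B(t)\,.
$$
This proves the proposition. \qed

\section{Proof of Theorem \ref{T-HV}}

Take $m=d$, $U=V\star\rho[R_\hbar]$ and $G=-\nabla V\star\rho_f$. Both $\nabla U$ and $G$ are bounded, continuous and $L$-Lipschitz in space.

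\subsection{Step 1: the Product Formula}

The map $s\mapsto U(s)$ is continuous into $L^\infty$, because $R_\hbar$ is continuous in trace norm. With $\psi(s)=S(s)\psi$ and $t_k=k\tau$, Duhamel's formula reads
$$
\psi(t_{k+1})=e^{i\tau\hbar\Delta/2}\Big(\psi(t_k)-\frac i\hbar\int_0^\tau e^{-is\hbar\Delta/2}U(t_k+s)\psi(t_k+s)\,ds\Big)\,.
$$
By uniform continuity, the integral equals $\tau U(t_k)\psi(t_k)+o(\tau)$ in $L^2$, uniformly in $k$. As $U$ is bounded, it follows that $\psi(t_{k+1})=T_k\psi(t_k)+o(\tau)$. The $T_k$ are unitary, so adding up these $\ell$ errors proves \eqref{PF}.

\subsection{Step 2: the Mismatch of Forces}

Since $Q_t$ couples $f(t)$ and $R_\hbar(t)$, for each $x_0\in\bR^d$
$$
(G+\nabla U)(t,x_0)=\iint\big(\nabla V(x_0-y)-\nabla V(x_0-x)\big)\rho[Q_t(z)](y)\,dy\,dz\,.
$$
The weight $\rho[Q_t(z)](y)$ is a probability density in $(y,z)$. By the Cauchy-Schwarz inequality, the integral has modulus at most $La(t)$. Thus $\eps\le La\le LA$, and \eqref{Energy} gives
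$$
\dot\cE\le(1+2L)AB\le(1+2L)\cE\,.
$$
Integrating and minimizing over $Q$ yields the first inequality of the theorem. The other statements follow from Theorem \ref{T-E} (1) and (2). \qed

\section{Proof of Theorem \ref{T-NSV}}\label{S-NSV}

Take $m=dN$, $U=U_N$, $S(t)=e^{-it\cH_{\hbar,N}/\hbar}$, and
$$
G(t,x)=-\big(\nabla V\star\rho_f(t,x_j)\big)_{1\le j\le N}\,,\qquad F^{in}=(f^{in})^{\otimes N}\,.
$$
The field $G$ is bounded, continuous and $L$-Lipschitz in $x$. Its flow consists of $N$ copies of \eqref{Char}, so that $F(t)=f(t)^{\otimes N}$.

\subsection{Step 1: the $N$-Body Potential}\label{S-UN}

The gradient of $U_N$ is bounded. For $h\in(\bR^d)^N$, we have $\sum_{j,k}|h_j-h_k|^2\le2N|h|^2$. Hence, for all $v,h\in(\bR^d)^N$, the chain rule and the Cauchy-Schwarz inequality give
$$
v\cdot\big(\nabla U_N(y+h)-\nabla U_N(y)\big)\le\frac L{2N}\sum_{j,k}|v_j-v_k|\,|h_j-h_k|\le L|v|\,|h|\,.
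$$
So $\nabla U_N$ is $L$-Lipschitz.

Formula \eqref{PF} follows from two textbook theorems.
\begin{itemize}
\item If $W\in L^2_{loc}(\bR^m)$ is real and $W(y)\ge-C(1+|y|^2)$, then $-\Delta+W$ is essentially self-adjoint on $C^\infty_c(\bR^m)$ (Faris-Lavine; see \cite[Theorem X.38 and its corollary]{RS2}).
\item If $H_1,H_2$ are self-adjoint and $H_1+H_2$ is essentially self-adjoint on the intersection of their domains, then $(e^{-itH_1/\ell}e^{-itH_2/\ell})^\ell$ converges strongly to $e^{-it\overline{(H_1+H_2)}}$ (Trotter; see \cite[Theorem VIII.31]{RS1}).
\end{itemize}
The first applies because $U_N$ is continuous and grows at most linearly; it is also what gives \eqref{NBody} its meaning. The second then applies to $H_1=-\frac12\hbar\Delta$ and $H_2=U_N/\hbar$, whose domains both contain $C^\infty_c$.

\subsection{Step 2: the Mismatch of Forces}

Under $F(t)$, the positions $x_1,\ldots,x_N$ are independent with law $\rho=\rho_f(t,\cdot)$. Since $\nabla V$ is odd, the $j$-th block of $G+\nabla U_N$ is
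$$
\frac1N\sum_{k=1}^N\zeta_{jk}\,,\qquad\zeta_{jk}=\nabla V(x_j-x_k)-\nabla V\star\rho(x_j)\,.
$$
Condition on $x_j$. The terms with $k\ne j$ are then independent and centered, with variance at most $\|\nabla V\|_{L^\infty}^2$. The term $\zeta_{jj}=-\nabla V\star\rho(x_j)$ is constant, with modulus at most $\|\nabla V\|_{L^\infty}$. The $N$ terms are therefore pairwise orthogonal, and the $j$-th block has mean square at most $\|\nabla V\|_{L^\infty}^2/N$. Summing over $j$ in \eqref{Defect} gives
$$
\eps(t)\le\|\nabla V\|_{L^\infty}\,.
$$

\subsection{Step 3: Conclusion}

By \eqref{Energy},
$$
\dot\cE\le(1+L)\cE+\tfrac12B^2+\tfrac12\eps^2\le\gamma\cE+\tfrac12\|\nabla V\|_{L^\infty}^2\,.
$$
We integrate and minimize over $Q$, to find
$$
E_\hbar(f(t)^{\otimes N},R_{\hbar,N}(t))^2\le Ne_Ne^{\gamma t}+\tfrac12\|\nabla V\|_{L^\infty}^2\frac{e^{\gamma t}-1}\gamma\,.
$$
The operator $R_{\hbar,N}(t)$ is symmetric, because $\cH_{\hbar,N}$ commutes with permutations. Dividing by $N$ and using Theorem \ref{T-E} (3) gives the first inequality of Theorem \ref{T-NSV}. The second follows from Theorem \ref{T-E} (2) with $m=dn$, and the bound on $e_N$ from Theorem \ref{T-E} (1) with $m=dN$. \qed

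\section{Proof of Theorem \ref{T-SL}}

Keep $m$, $U$ and $S(t)$ as in Section \ref{S-NSV}, and take $G=-\nabla U_N$ and $F^{in}=F^{in}_N$. The assumptions of Proposition \ref{P-Comp} were checked in Section \ref{S-UN}. Now $\eps=0$, so that \eqref{Energy} gives $\dot\cE\le(1+L)\cE$, and hence
$$
E_\hbar(F_N(t),R_{\hbar,N}(t))^2\le Ne'_Ne^{(1+L)t}\,.
$$
The classical flow commutes with permutations, so $F_N(t)$ is symmetric. We conclude by Theorem \ref{T-E}, as in the previous section. \qed

\end{document}
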